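\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ra}{\mathrm{rank}}
\newcommand{\sel}{\mathrm{select}}
\newcommand{\acc}{\mathrm{access}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\Large Dynamic Sequences in Optimal Time with $o(n)$ Bits of Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a string $S[1,n]$ over alphabet $[1..\sigma]$, for any $\sigma=o(n)$, can be stored in $nH_0(S)+o(n)$ bits while supporting access, rank, select, insertions and deletions in $O(\lg n/\lg\lg n)$ worst-case time. Here $H_0(S)$ is the zero-order entropy of $S$. The structure is deterministic and its time is optimal. On large alphabets, all earlier optimal-time bounds exceed the entropy by at least a linear term. If update times may be expected and amortized, the excess falls to $O(n/\lg^c n)$ for any constant $c$, plus a term $O(\sigma\lg(2+n/\sigma))$ that no encoding avoids. When $\lg\sigma\le\lg^{1-\eps}n$ it falls further, to $n/2^{\lg^{\Omega(1)}n}$.
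\end{abstract}

\section{Introduction}

Compressed text indexes, labeled trees, graphs and binary relations are often built on a single primitive \cite{GGV03,GMR06,FMMN07}: a string $S[1,n]$ over $[1..\sigma]$ that answers
\begin{align*}
\acc(S,i)&=S[i],\\
\ra_a(S,i)&=\text{the number of positions $j\le i$ with $S[j]=a$},\\
\sel_a(S,i)&=\text{the position of the $i$-th $a$ in $S$}.
\end{align*}
Space is measured against $nH_0(S)=\sum_a n_a\lg(n/n_a)$, where $n_a$ counts the $a$'s in $S$. The excess over this quantity is the \emph{redundancy}. Unless the alphabet is very large, a static string admits redundancy $o(n)$ with query time $O(1+\lg\sigma/\lg\lg n)$ \cite{GRR08}.

When symbols can be inserted and deleted, $\Omega(\lg n/\lg\lg n)$ time per operation is necessary, even for $\sigma=2$ and with amortization \cite{FS89}. Navarro and Nekrich \cite{NN14} attained this time for every alphabet, with amortized updates and redundancy $O(n\lg\sigma/\lg^{1-\eps}n+\sigma\lg n)$. Munro and Nekrich \cite{MN15} made the updates worst-case. So the time is settled, but the space is not: for $\sigma=n^{\Theta(1)}$, no optimal-time structure was known with redundancy $o(n)$.

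In this paper we give one. For $\sigma\le n$, our first structure is deterministic, takes $O(\lg n/\lg\lg n)$ worst-case time for every operation, and has redundancy
\[
O\bigl(\sigma\lg(2+n/\sigma)+n\lg\sigma/\lg^{7/6}n\bigr).
\]
The first term is necessary, and the second is $O(n/\lg^{1/6}n)$. Our second structure replaces the second term by $n/\lg^c n$, for any constant $c$. Its space and query time are still worst-case, while its update time is expected and amortized. For $\lg\sigma\le\lg^{1-\eps}n$, the same construction reaches redundancy $n/2^{\lg^{\Omega(1)}n}$ in optimal time, which is new even for bitmaps with insertions and deletions.

The obstacle is the following. A wavelet tree on a large alphabet has about $\lg n/\lg\lg n$ levels, so only constant time can be spent on each. The data are therefore cut into $\Omega(n)$ pieces that fit in machine words. If the cuts depend on the history of the updates, recording them costs some bits per piece. We instead let the contents of the string choose the cuts, and we encode the string and its cuts together, by enumeration. A random string admits very few cuttings, so there are hardly more such pairs than there are strings. Our code has the same length bound for all pairs with the same symbol counts, which turns this average-case fact into a worst-case space bound.

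Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:tools} collects our tools. Sections~\ref{sec:basic} and~\ref{sec:split} reduce the problem to blocks of polylogarithmic length, and Section~\ref{sec:space} derives Theorems~\ref{thm:det} to~\ref{thm:small}. The blocks are treated afterwards. Section~\ref{sec:blocks} builds them from smaller groups, and Sections~\ref{sec:det} and~\ref{sec:rand}, which contain the main new ideas, give the deterministic and the randomized encoding of a group. Sections~\ref{sec:app} and~\ref{sec:concl} give consequences and open problems.

\section{Related Work}\label{sec:related}

Most dynamic sequences are wavelet trees \cite{GGV03,FMMN07} whose nodes hold dynamic strings over a small alphabet. He and Munro \cite{HM10} and Navarro and Sadakane \cite{NS14} pay $O(\lg n/\lg\lg n)$ time on each level. Navarro and Nekrich \cite{NN14} pay constant time per level, by following pointers between blocks of adjacent nodes. Their conference paper \cite{NN13} announces redundancy $O(n+\sigma(\lg\sigma+\lg^{1+\eps}n))$; the full version proves the bound quoted above. Munro and Nekrich \cite{MN15} combine static strings with a small dynamic one. They also reach $nH_k(S)+o(n\lg\sigma)$ bits, a high-order bound that our results do not subsume.

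Smaller redundancy was known for constant alphabets. Li, Liang, Yu and Zhou \cite{LLYZ23} dynamized P\u{a}tra\c{s}cu's succinct trees \cite{Pat08} and obtained $O(n(\lg\lg n)^9/\lg^2n)$ bits in optimal time. On constant alphabets this is better than our deterministic bound, and our randomized bound improves on it. Redundancy $n/2^{\lg^{\Omega(1)}n}$ was known for bitmaps of fixed length \cite{LLYZ23} and for sets in a fixed universe \cite{KLZ25}, where an update does not shift other elements. Blelloch et al.\ \cite{BHKLZ26} store large-alphabet arrays, with replacements but without rank and select, in constant time and with redundancy about $nH_0(S)\lg\lg n/\lg n$. Table~\ref{tab:res} compares the results for our problem.

\begin{table}[t]
\caption{Dynamic sequences with $O(\lg n/\lg\lg n)$ time per operation. We assume $\sigma\le n^{1-\eps}$ to simplify. Updates are (W)orst-case, (A)mortized, or (E)xpected amortized.}
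\label{tab:res}
\begin{center}\small
\begin{tabular}{l|c|c|c}
Source & Alphabet & Redundancy & Updates\\ \hline
\cite{NS14} & $\sigma=\lg^{O(1)}n$ & $O(n\lg\sigma/\lg^{1-\eps}n)$ & W\\
\cite{NN13} & any & $O(n)$ & A\\
\cite{NN14} & any & $O(n\lg\sigma/\lg^{1-\eps}n)$ & A\\
\cite{MN15} & any & $O(n\lg\sigma\lg\lg n/\lg n+n(\lg\lg\sigma)^3)$ & W\\
\cite{LLYZ23} & $\sigma=O(1)$ & $O(n(\lg\lg n)^9/\lg^2n)$ & \\ \hline
Theorem~\ref{thm:det} & any & $O(n\lg\sigma/\lg^{7/6}n)$ & W\\
Theorem~\ref{thm:rand} & any & $O(n/\lg^cn)$, any constant $c$ & E\\
Theorem~\ref{thm:small} & $\lg\sigma\le\lg^{1-\eps}n$ & $n/2^{\lg^{\Omega(1)}n}$ & E
\end{tabular}
\end{center}
\end{table}

We borrow several ideas. The pointers between blocks follow \cite{NN14}. Splitting a code into a body that is stored and a head that is passed to the parent is the spillover representation of \cite{Pat08}. Kuszmaul, Liang and Zhou \cite{KLZ25} avoid paying for the shape of a search tree by making it a function of the keys. Our cuts serve the same purpose for strings, and are chosen as in winnowing \cite{SWA03} and content-defined chunking \cite{MCM01}, with Karp--Rabin fingerprints \cite{KR87}. The accounting resembles bits-back coding \cite{HC93}. The memory layout of Section~\ref{sec:layout} does the job of the adapters of \cite{LLYZ23}, by a different method.

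\section{The Wavelet Tree and Other Tools}\label{sec:tools}

Let $\sigma\ge2$ and $N=n+\sigma$. We use a RAM with words of $\Theta(\lg N)$ bits. Arrays can be allocated and released in constant time, and the space is the total size of the arrays in use, as in \cite{BCDMS99}.

Until Section~\ref{sec:space} we describe an \emph{instance} of capacity $M\ge\sigma$, which starts empty and supports $M$ updates. We may assume that $M$ exceeds a large constant. Let $\lambda=\lceil\lg M\rceil$, let $c$ be an integer with $1\le c\le\lambda^{1/1000}$, and put
\[
\rho=\lceil\lambda^{1/200}\rceil,\qquad d=600(c+4),\qquad D=\rho^d,\qquad A=D\lambda^{c+2}.
\]
Then $c^2\lg^2\lambda=o(\rho)$, $D\ge\lambda^{3c+12}$ and $A=\lambda^{O(c)}=M^{o(1)}$. Hidden constants do not depend on $c$. We tabulate various functions whose arguments and values have at most $\lambda/4$ bits. The tables are computed by exhaustive enumeration, in $O(M^{2/3})$ time and bits.

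In a $D$-ary \emph{wavelet tree}, each symbol is written in base $D$ and corresponds to a root-to-leaf path. An internal node $v$ stores a string $B(v)$, which holds the next digit of each symbol of $S$ whose path passes through $v$. If $v$ is the $t$-th child of $u$, the digits of $B(v)$ correspond, in order, to the $t$'s in $B(u)$. We use three standard facts on entropy. First, $\sum_v|B(v)|H_0(B(v))=nH_0(S)$ \cite{GGV03}. Second, cutting strings into pieces does not increase the sum of the terms $|X|H_0(X)$. Third, if symbols are drawn independently with the frequencies they have in $X$, every string with the symbol counts of $X$ has probability $2^{-|X|H_0(X)}$.

The following \emph{weighted lists} are known.

\begin{lemma}\label{lem:list}
A list of $s$ items with nonnegative $O(\lambda)$-bit weights can be kept in $O((s+1)\lambda)$ bits, so that each of the following takes $O(1+\lg s/\lg\lambda)$ worst-case time: computing the total weight before a given item; finding the first item at which the running total reaches a given value; changing a weight by $\pm1$; and inserting or deleting an item of weight $0$.
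\end{lemma}

Bille et al.\ \cite[Thm.~2]{BCG16} prove this for items addressed by index. The list structure $D(L)$ of Munro and Nekrich \cite[Sec.~2]{MN15} translates between indexes and pointers to items within the same bounds.

To obtain worst-case times we use a variant of the game of \cite{DS87,LO88}.

\begin{lemma}\label{lem:cups}
Consider a set of cups, initially empty, of which there are never more than $s$. In each round a total of at most $L/4$ is added to them. Also, one cup whose load $x$ was maximum at the start of the round is replaced by at most two cups, whose loads, apart from the additions of this round, are at most $\max(x-L,L)$ and $L$. Loads may decrease and cups may vanish at any time. Then all loads are at most $L(\ln s+5)$ at the end of every round.
\end{lemma}

\begin{proof}
Let $\Phi=\sum e^{\mathrm{load}/L}$. If $x<4L$, then $\Phi\le se^{4.25}$ at the end of the round. Otherwise, by convexity, the additions raise $\Phi$ by at most $e^{x/L}(e^{1/4}-1)$. So $\Phi$ changes by at most $e^{x/L}(e^{1/4}-2+e^{-1})+e<0$. Hence $\Phi\le se^{4.25}$ after every round.
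\end{proof}

Finally, for integers $P\le u<2P$ and real $x\ge0$, define the rounding
\[
F_{P,u}(x)=P\cdot\max\bigl(0,\lfloor(x-u)/P\rfloor\bigr).
\]
It is nondecreasing, and the definition gives
\begin{equation}\label{eq:F}
x-3P<F_{P,u}(x)\le\max(0,x-P),\qquad F_{P,u}(x)+F_{P,u}(y)\le F_{P,u}(x+y).
\end{equation}
For integers $x,y$ and uniformly random $u$, we have $\Pr[F_{P,u}(x)\ne F_{P,u}(y)]\le|x-y|/P$.

\section{Basic Structure}\label{sec:basic}

\subsection{Structure}

We use a $D$-ary wavelet tree with $h=\lceil\lg_D\sigma\rceil=O(1+\lg\sigma/\lg\lambda)$ levels of internal nodes. Each $B(v)$ is divided into \emph{blocks}, which may be empty. Initially each node has one block. Blocks are stored with the next lemma, proved in Sections~\ref{sec:blocks} to~\ref{sec:rand}.

\begin{lemma}\label{lem:block}
An initially empty string $X$ over $[0..D)$, whose length stays $O(A\lambda)$, can be created in time $O(\tau D)$ and supports $\acc$, $\ra$, $\sel$, insertions and deletions in time $O(\tau)$. After $I$ insertions it occupies
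\[
|X|H_0(X)+O\bigl(D\lg(2+|X|/D)+\alpha I\bigr)
\]
bits. This holds in two settings:
\begin{itemize}
\item[(a)] $c=2$, $\tau=1$ and $\alpha=\lambda^{-7/6}$, deterministically and in the worst case;
\item[(b)] $\tau=c^{O(1)}$ and $\alpha=\lambda^{-c-1}$, where the update time is expected amortized for any fixed sequence of operations, and the other bounds are worst-case.
\end{itemize}
All blocks share the tables and $\lambda^{O(c)}$ bits of scratch space.
\end{lemma}

We take $\tau\ge c$ in setting (b). For each edge from a node $u$ to an internal child $v$ we keep a sequence of \emph{links}. A link is a pair $(\beta,\gamma)$ of a block of $u$ and a block of $v$. Its weight is the number of positions of $S$ represented in both. The first link joins the first blocks and the last link joins the last blocks. Each link arises from the preceding one by advancing exactly one of the two blocks to its successor, and every pair of positive weight is a link. For each such edge at its node, a block keeps a weighted list of its own links. The two items that represent a link point to each other.

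There are two other kinds of weighted lists. The \emph{root list} holds the lengths of the blocks of the root. If a node on the last internal level has several blocks, it has a \emph{leaf list} for each digit $t$, which holds the number of $t$'s in each block other than the first. Leaving out the first block lets us spend no pointers on the symbols of a node with only one block.

The \emph{load} of a block is its length plus, for each edge, the number of its links beyond the first. Section~\ref{sec:split} keeps all loads $O(A\lambda)$. Thus Lemma~\ref{lem:block} applies, and an operation on a list of links takes $O(\tau)$ time. One on a root or leaf list takes $O(\lambda/\lg\lambda)$ time.

\subsection{Queries}

A \emph{cursor} $(\beta,i)$, with $0\le i\le|\beta|$, denotes the prefix of $B(u)$ that ends $i$ digits into block $\beta$. To descend to the $t$-th child, compute $r=\ra_t(\beta,i)$ and find the first link $(\beta,\gamma)$ in the list of $\beta$ at which the running total reaches $r$. Let $x$ and $y$ be the weights that precede this link in the lists of $\beta$ and $\gamma$. The new cursor is $(\gamma,y+r-x)$. Indeed, let $w$ be the total weight of all earlier links on the edge. The blocks before $\beta$ contain $w-x$ copies of $t$, and the blocks before $\gamma$ contain $w-y$ digits. So the new prefix has length $w-x+r$, the number of $t$'s in the old one.

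To ascend from the digit $\gamma[i]$, find the first link $(\beta,\gamma)$ in the list of $\gamma$ at which the running total reaches $i$. With $x$ and $y$ as before, the corresponding digit of $\beta$ is at position $\sel_t(\beta,x+i-y)$.

For $\acc(S,i)$ we find the cursor with the root list and descend along the digits we read. For $\ra_a(S,i)$ we descend along the digits of $a$. On the last level we add to the rank inside the block the count in the earlier blocks, which is given by the first block and the leaf list. For $\sel_a(S,i)$ we locate the occurrence with that first block and leaf list, ascend, and finish with the root list. Each query takes $O(h\tau+\lambda/\lg\lambda)$ time.

\subsection{Updates}

To insert $a$, we compute the cursors as for $\ra_a$, insert the proper digit at each of them, and increment the weights of the links and list items used. To delete, we descend as for $\acc$, delete the digits and decrement the weights. The time is that of a query.

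\section{Splitting Blocks}\label{sec:split}

We group the updates into rounds of $A$. At the start of a round we choose a block of maximum load on each level. Loads change by $\pm1$, so this takes constant time per level if the blocks are kept in buckets by load. During the round we split the chosen blocks, one level after another.

To split a block $\beta$ of node $v$, we create an empty block $\beta'$ after it. On each edge at $v$, one at a time, we add a link $(\beta',\gamma)$ of weight $0$ after the last link $(\beta,\gamma)$ of $\beta$. If $v$ is on the last level, we add items for $\beta'$ to its leaf lists. The edge to the parent, or the root list, is handled last, so no insertion reaches $\beta'$ before it is fully attached. Then we make $8A$ moves of the following kinds, stopping early if the load of $\beta$ reaches $0$.

\begin{description}
\item[Passing a link.] Suppose that on some edge the last link $(\beta,\gamma)$ of $\beta$ has weight $0$ and is not its only link. The adjacent links are then $(\beta,\gamma^-)$ and $(\beta',\gamma)$, where $\gamma^-$ precedes $\gamma$. We replace $(\beta,\gamma)$ by $(\beta',\gamma^-)$, with weight $0$.
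\item[Passing a digit.] Suppose that $\beta$ ends with $t$, and that its last links towards the parent and the $t$-th child, where these exist, have positive weight. Then these links count the last digit. We move it to the front of $\beta'$, shift one unit of weight from each of the two links to its successor, and adjust the root and leaf lists.
\end{description}

Both moves preserve the invariants and transfer one unit of load from $\beta$ to $\beta'$. One of them is available whenever $\beta$ has positive load. If $\beta$ is nonempty and its last digit cannot be passed, then one of the two links just examined can be. If $\beta$ is empty, we use any edge on which it has several links; each block keeps a list of such edges.

A split thus has $O(A)$ steps, and queries and updates can run between any two of them. A step costs $O(\tau)$, or $O(\tau+\lambda/\lg\lambda)$ on the first and last levels. We spread the steps over the round according to these bounds, which adds $O(h\tau+\lambda/\lg\lambda)$ time to each update. The schedule does not depend on any random choices inside the blocks.

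It remains to bound the loads on one level. Each link of a block beyond the first marks a boundary between two blocks of an adjacent node. So the load counts the digits and the foreign boundaries that lie in the block. A round brings to the level at most $A$ digits, $D$ boundaries from the split above, and one from the split below. A split on an adjacent level moves only its own new boundary, and does not run at the same time as the split on this level. We can therefore regard each new boundary as added where it comes to rest. Lemma~\ref{lem:cups} applies with $L=8A$ and $s=O(M)$. Since at most $2A$ is added within a round, all loads are $O(A\lambda)$ at all times.

\section{Space and Changes in $n$}\label{sec:space}

The terms $|X|H_0(X)$ of all blocks add up to at most $nH_0(S)$. The blocks receive $O(hM)$ insertions, including those made by splits, which cost $O(\alpha hM)$ bits. The remaining space is as follows.

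\begin{itemize}
\item Splits create $O(hM/A)$ blocks. Each accounts for $O(D\lambda)$ bits, including the links and list items it adds. The total is $O(M/\lambda^c)$.
\item The last level has $\lceil\sigma/D\rceil$ nodes. By concavity, the terms $D\lg(2+|X|/D)$ of their first blocks add up to $O(\sigma\lg(2+n/\sigma)+D\lambda)$.
\item The other levels have $O(\sigma/D^2+h)$ nodes. Their first blocks and initial links take $O(D\lambda)$ bits per node, for a total of $O(\sigma+D\lambda^2)$.
\end{itemize}
The tables, the buckets and the terms $D\lambda^2$ are all $O(M/\lambda^c)$. So an instance has redundancy
\begin{equation}\label{eq:red}
O\bigl(\sigma\lg(2+n/\sigma)+\alpha hM+M/\lambda^c\bigr).
\end{equation}
It can be created in $O(\tau M)$ time and dismantled in $O(M)$ time.

We remove the capacity by gradual migration, as in \cite{MN08}. An epoch starts with all of $S$ in one instance. If $N=N_0$ at that moment, the epoch lasts $N_0/4$ updates. In its first half we dismantle the empty instance left by the previous epoch, and create one of capacity $4N_0$. In its second half, after each update, we move 16 symbols from the front of the old instance to the end of the new one. At most $5N_0/4$ symbols have to move, so the old instance is empty by the end.

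In between, $S$ is the concatenation of two strings. An operation on $S$ reduces to $O(1)$ operations on them, and their entropy terms add up to at most $nH_0(S)$. The new instance receives at most $\frac32N_0$ updates in this epoch and $\frac32\cdot\frac54N_0$ in the next, which is within its capacity. At most three instances exist at a time, all with $M=\Theta(N)$.

In setting (a) we have $h\tau=O(\lambda/\lg\lambda)$ and $h=O(\lg\sigma)$, so \eqref{eq:red} gives our first result.

\begin{theorem}\label{thm:det}
A dynamic string $S[1,n]$ over $[1..\sigma]$ can be stored in
\[
nH_0(S)+O\bigl(\sigma\lg(2+n/\sigma)+n\lg\sigma/\lg^{7/6}N\bigr)
\]
bits, where $N=n+\sigma$, so that $\acc$, $\ra$, $\sel$, insertions and deletions take $O(\lg N/\lg\lg N)$ deterministic worst-case time. For $\sigma=o(n)$ this is $nH_0(S)+o(n)$ bits and $O(\lg n/\lg\lg n)$ time.
\end{theorem}

In setting (b) we have $\alpha h=O(\lambda^{-c})$. A constant $c$ gives the second result.

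\begin{theorem}\label{thm:rand}
For every constant $c$, a dynamic string $S[1,n]$ over $[1..\sigma]$ can be stored in
\[
nH_0(S)+O\bigl(\sigma\lg(2+n/\sigma)+n/\lg^cN\bigr)
\]
bits, where $N=n+\sigma$. Queries take $O(\lg N/\lg\lg N)$ worst-case time, and updates take the same expected amortized time for any fixed sequence of operations. The answers and the space bound hold for all random choices.
\end{theorem}

If $\lg\sigma\le\lg^{1-\eps}n$, with $0<\eps<1$, then $h=O(\lambda^{1-\eps})$. We can then take $c=\lceil\lambda^\delta\rceil$ for a small constant $\delta>0$ and still have $h\tau=O(\lambda/\lg\lambda)$.

\begin{theorem}\label{thm:small}
For every constant $0<\eps<1$ there is a $\delta>0$ such that, as long as $\lg\sigma\le\lg^{1-\eps}n$, the times of Theorem~\ref{thm:rand} can be achieved in $nH_0(S)+O(n/2^{\lg^\delta n})$ bits.
\end{theorem}

\section{Data Structures for Handling Blocks}\label{sec:blocks}

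We now derive Lemma~\ref{lem:block} from two encodings of short strings over $[0..\rho)$, which we call \emph{groups}. A group is stored as a few bit strings, called \emph{objects}. We assume for now that an object of $x$ bits can be allocated or freed in $O(1+x/\lambda)$ time. Put
\[
W=\lfloor\lambda/(100\lg\lambda)\rfloor,\qquad G=\lceil\lambda^{0.19}\rceil,\qquad U=G\lceil\lg\lambda\rceil^2,\qquad \mu=2\lambda^{c+2}.
\]

\begin{lemma}\label{lem:det}
From a packed string of length at most $GW$ we can build, in $O(G)$ time, a group that supports queries and up to $U$ updates in $O(1)$ worst-case time each, and that can be turned back into a packed string in $O(G)$ time. While it holds $X$, it occupies $|X|H_0(X)+O(\rho\lg(2+|X|/\rho))$ bits in $O(1)$ objects. At most one of them has over $\lambda$ bits. Its length never changes, and a group that has such an object never becomes empty.
\end{lemma}

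\begin{lemma}\label{lem:rand}
A string $X$ of length at most $\mu$ can be kept in $|X|H_0(X)+O(\rho\lg(2+|X|/\rho))$ bits, in $O(c)$ objects, with queries in $c^{O(1)}$ worst-case time and updates in $c^{O(1)}$ expected amortized time. Building and decoding it take $c^{O(1)}(|X|+1)$ time.
\end{lemma}

\subsection{Data Organization}

A block is a $\rho$-ary wavelet tree of depth $d=O(c)$, navigated with ordinary rank and select. Each of its $O(D/\rho)$ nodes holds a sequence of groups, initially a single empty one. A group that becomes empty is removed unless it is alone. When a sequence has several groups, they are the leaves of a B-tree of degree $\Theta(\rho)$ and height $O(c)$. For each child, a B-tree node stores an identifier, the number of groups below it, and the count of each digit below it. A node has $O(\rho^3)$ bits, so tables let us search, update, split or merge it in constant time. Hence an operation on the block takes $c^{O(1)}$ time plus $O(d)$ operations on groups.

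The entropy terms of the groups add up to at most $|X|H_0(X)$. By concavity, the other terms of the first groups of all sequences add up to
\[
O\Bigl(\sum_{i=1}^{d}\rho^i\lg(2+|X|/\rho^i)\Bigr)=O\bigl(D\lg(2+|X|/D)\bigr).
\]
Every further group was created by a split. It costs $O(\rho^3)$ bits, including its share of the B-tree.

In setting (b) we halve a group when its length reaches $\mu$. This happens at most once per $\mu/2$ insertions into groups. It costs $c^{O(1)}$ amortized time and $O(d\rho^3I/\mu)=O(I/\lambda^{c+1})$ bits.

\subsection{Memory Management}

We use the method of \cite{Mun86}. Each object has an identifier of $O(c\lg\lambda)$ bits, and a table maps identifiers to lengths and locations. Identifiers are recycled through a free list. All objects of one length are packed, together with their identifiers, in one array. A freed slot is filled with the last object of that array. The identifiers and the table cost $O(c^2\lg\lambda)=O(\rho)$ bits per sequence and per split, which is within the bounds above.

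There are at most $\lambda^{c+3}$ lengths. No array exceeds $\Gamma=D\lambda^{c+4}$ bits, since the whole block has $O(d\rho^3(A\lambda+D))$ bits. Each array, and the table, is stored in pages of $\Theta(\sqrt\Gamma)$ bits that are allocated and released as needed, with a directory of $O(\sqrt\Gamma)$ pointers. This wastes $O(\lambda^{c+4}\sqrt\Gamma)=O(D)$ bits per block, because $D\ge\lambda^{3c+12}$.

\subsection{Worst-Case Rebuilding}

In setting (a), each group must be rebuilt before it has received more than $U$ updates. Let its load be the number of updates it has received since it was built. We store the maximum load below each child in the B-trees, and in a static $\rho$-ary tree over the sequences. A group of maximum load, and its index in its sequence, can then be found in constant time.

We divide the updates of the block into rounds of $G$. In each round we rebuild a group of maximum load, in the background, as follows.
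\begin{enumerate}
\item Copy its $O(G)$ words, repeating in the copy every write to the part already copied. Once the copy is complete, log the further updates to the group.
\item Decode the copy. Build one new group from it, or two of nearly equal lengths if it has more than $GW$ symbols.
\item Replay the log on the new groups, faster than it grows. Put them in place of the old group and free the latter.
\end{enumerate}
This is $O(G)$ work, so a constant amount per update completes it within the round. It needs $O(G\lambda)=O(D)$ extra bits. If the chosen group becomes empty, its removal waits for the end of the round. Only this process allocates and frees objects of over $\lambda$ bits. When freeing one requires moving another, the move is done gradually, as in step 1.

A round adds at most $dG=O(G)$ to the loads, and the block has $\lambda^{O(1)}$ groups. By Lemma~\ref{lem:cups} with $L=4dG$, all loads are $O(G\lg\lambda)$, hence below $U$. A group is split at most once per $GW/3$ insertions into groups. The splits therefore cost $O(\rho^3I/(GW))=O(I\lambda^{-1.175}\lg\lambda)=O(I/\lambda^{7/6})$ bits. This proves Lemma~\ref{lem:block}.

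\section{Groups with Worst-Case Updates}\label{sec:det}

We prove Lemma~\ref{lem:det}. Let $m=|X|\le GW+U$. We always store the vector $\mathbf c$ of symbol counts with Elias codes, in $O(\rho\lg(2+m/\rho))$ bits. Let $\cN(\mathbf c)\le2^{mH_0(X)}$ be the number of strings with counts $\mathbf c$.

Suppose first that, when the group is built, at most $2W$ positions differ from a most frequent symbol $z$. The list of positions that differ from $z$, with their symbols, then fits in $\lambda/10$ bits throughout the next $U$ updates. We store $z$ and the index of $X$ among the $\cN(\mathbf c)$ strings. Tables convert between the index and the list, and carry out all operations.

From now on, assume that more than $2W$ positions differ from $z$ when the group is built. Then at all times each symbol is absent from at least $W$ of the $m\le2GW$ positions, so its frequency is at most $1-1/(2G)$.

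\subsection{Cuts}

Put $K=GU^2$ and $\Delta=KU$. Then $G\Delta=\lambda^{0.95}(\lg\lambda)^{O(1)}=o(W)$. If the group is built with length $m_0$, it has $g=\lfloor m_0/W\rfloor-1$ \emph{cuts} $b_1<\dots<b_g$ throughout its life.

The \emph{gram} at position $p$ is $X[p..p+U-1]$, and grams are compared lexicographically. Call $[iW+U,\,iW+K-U]$ the $i$-th \emph{core}. A position $b$ is \emph{admissible} for cut $i$ if $iW-U\le b\le iW+K+U$ and its gram is no larger than any gram at a position of the core. Every cut will always be admissible.

\begin{lemma}\label{lem:few}
The number of pairs formed by a string with the counts of $X$ and an admissible choice of its $g$ cuts is $O(2^{mH_0(X)})$.
\end{lemma}

\begin{proof}
Draw $m$ symbols independently with the frequencies of $X$. It suffices to show that the expected number of admissible choices is $O(1)$.

Two given positions have equal grams with probability at most $q=(1-1/(2G))^U=\lambda^{-\omega(1)}$. This holds even if the grams overlap: revealing the symbols from left to right, each symbol of the later gram must match one already revealed.

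Fix $i$. There are fewer than $2K$ candidate positions, so the event that two have equal grams contributes at most $8K^3q$ to the expected number of admissible ones. Outside this event, exactly one position of the core is admissible. Each of the other $4U$ candidates must have a gram strictly smaller than those at $K/(2U)$ core positions, which we choose so that all these grams are disjoint. By symmetry this has probability at most $2U/K$. So the expected number of admissible positions is at most $1+8U^2/K+8K^3q\le1+9/G$.

Different cuts depend on disjoint parts of the string. The expected number of choices is therefore at most $(1+9/G)^g\le e^9$.
\end{proof}

\subsection{Encoding}

Define the \emph{zones} $Z_i=X[b_i-2K..b_i+2K]$ and write $X=X_0Z_1X_1\cdots Z_gX_g$. Each \emph{middle} $X_i$ has at most $2W$ symbols. Let $\mathbf c_i$ be its counts, $\cN_i=\cN(\mathbf c_i)$, and
\[
\ell_i=F_{\Delta,r}(\lg\cN_i),
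\]
where $r\in[\Delta,2\Delta)$ is fixed when the group is built. We write the index of $X_i$ among the $\cN_i$ strings in binary. Its lowest $\ell_i$ bits are its \emph{body}, and the rest is its \emph{head}. By \eqref{eq:F}, a head has at most $3\Delta$ bits, and the number $\lceil\cN_i/2^{\ell_i}\rceil$ of possible heads satisfies
\begin{equation}\label{eq:spill}
\lceil\cN_i/2^{\ell_i}\rceil\,2^{\ell_i}\le(1+2^{-\Delta})\,\cN_i .
\end{equation}

We choose $r$ so that no $\ell_i$ ever changes. The cuts stay within $O(K)$ of fixed positions and there are at most $U$ updates. So each middle always differs from its initial value by $O(K)$ insertions and deletions, and $\lg\cN_i$ stays within $\eta=O(K\lg\lambda)$ of its initial value. Each middle thus excludes at most $2\eta+1$ values of $r$. Since $(g+1)(2\eta+1)<\Delta=GK\lceil\lg\lambda\rceil^2$, some value remains, and a table indexed by the $\mathbf c_i$ finds it. The bodies are concatenated in one object of fixed length $\Lambda=\sum_i\ell_i$.

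The \emph{header} lists all zones, all vectors $\mathbf c_i$ and all heads, in $O(G\Delta)=o(\lambda)$ bits. It determines the positions of the cuts. It also determines whether they are admissible, since $Z_i$ contains every gram involved for cut $i$. Call a header \emph{legal} if its cuts are admissible and its heads are in range. Let $\cH$ be the number of legal headers with the current values of $\mathbf c$, $g$, $r$ and $\Lambda$. We store these four values and the index of the header among those $\cH$.

Summing over the legal choices of zones and count vectors, and using \eqref{eq:spill},
\[
\cH\,2^\Lambda\le\sum\prod_{i=0}^g\lceil\cN_i/2^{\ell_i}\rceil2^{\ell_i}\le2\sum\prod_{i=0}^g\cN_i .
\]
The last sum counts the pairs of Lemma~\ref{lem:few}. So the index and the bodies together take $mH_0(X)+O(1)$ bits. The values $g$, $r$ and $\Lambda$ take $O(\lg\lambda)=O(\rho)$ more.

\subsection{Queries and Updates}

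One table lookup recovers the header from its index. Another finds the zone or middle relevant to a query, the counts before it, and the location of its body. A middle is decoded from its counts, head and body by a third lookup. So queries take constant time.

To \emph{place} cut $i$, we choose a position with smallest gram in $[iW,iW+K]$. All these grams lie in the resulting zone. Until an update falls inside that zone, the zone and its cut just shift together, by a net amount $s$ with $|s|\le U$. The gram of the cut is then smallest in $[iW+s,iW+K+s]$, which contains the core, so the cut is still admissible.

An update outside the zones re-encodes one middle. An update inside $Z_i$ decodes $X_{i-1}Z_iX_i$, edits it, places cut $i$ again, and re-encodes the two middles. The bodies are overwritten where they are, and a lookup gives the index of the new header. All this takes constant time. Building and decoding a group take constant time per $W$ symbols, hence $O(G)$ in total. This proves Lemma~\ref{lem:det}.

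\section{Groups of Polylogarithmic Length}\label{sec:rand}

We prove Lemma~\ref{lem:rand}. One header can no longer describe the whole group, so we use a tree of them. Its shape will be almost a function of the string, and the positions of its parts in memory will be a function of their sizes. Randomization makes large changes in either of them rare. All random values are drawn independently, once per instance.

\subsection{Tokens and Markers}

We keep a symbol $z$ such that no other symbol fills more than $2/3$ of $X$. When this fails, we rebuild the group with $z$ a most frequent symbol. The next failure is then $\Omega(|X|)$ updates away, so the amortized cost is $c^{O(1)}$.

We write $X$ as a string $T$ of \emph{tokens} $z^ea$, with $e\ge0$ and $a\ne z$, followed by a run of $z$'s whose length is stored separately. The token $z^ea$ is identified with the integer $e\rho+a$. An update of $X$ deletes at most two tokens and then inserts at most two. We only consider token strings that spell at most $\mu$ symbols.

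Let $W_j=\rho^{j+5}$, and let $J=O(c)$ be least such that $W_{J+1}\ge\mu$. Fix a prime $Q$ with $\mu^2<Q\le2\mu^2$. The \emph{gram} at position $p$ is now $T[p..p+\rho-1]$, and its fingerprint is
\[
f(p)=\sum_{i=0}^{\rho-1}2^i\,T[p+i]\bmod Q .
\]
For $1\le j\le J$, draw $r_j\in[0,Q)$ and $s_j\in[W_j,2W_j)$ uniformly. Position $p$ is a \emph{$j$-marker} if $(f(p)+r_j)\bmod Q<\lceil Q\rho^2/W_j\rceil$. A fixed gram gives a $j$-marker with probability $\theta_j\in[\rho^2/W_j,\,2\rho^2/W_j]$ over the choice of $r_j$. The next lemma shows that, for every fixed $r_j$, a random gram gives one with probability at least $\theta_j/2$.

\begin{lemma}\label{lem:fourier}
If tokens are drawn independently from a distribution on $[0,Q)$ in which no value has probability above $4/5$, then $f(p)$ takes each value with probability at least $1/(2Q)$.
\end{lemma}

\begin{proof}
Let $t,t'$ be independent tokens and let $\varphi(\xi)=\E\exp(2\pi\sqrt{-1}\,\xi t/Q)$. Then $|\varphi(\xi)|^2=\E\cos(2\pi\xi(t-t')/Q)$. Let $k=\lceil\lg Q\rceil$. For a nonzero residue $y$, one of $y,2y,\dots,2^{k-1}y$ is at distance at least $Q/4$ from the multiples of $Q$, because this distance doubles as long as it is below $Q/4$. Hence, for $\xi\not\equiv0$ and any $k$ consecutive values of $i$,
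\[
\sum_i\bigl(1-|\varphi(2^i\xi)|^2\bigr)\ge\Pr[t\ne t']\ge1/5,\qquad\text{so}\qquad\prod_i|\varphi(2^i\xi)|\le e^{-1/10}.
\]
The Fourier coefficient of $f(p)$ at $\xi$ thus has modulus at most $e^{-\lfloor\rho/k\rfloor/10}$. This is at most $1/(2Q)$, because $k^2=O(c^2\lg^2\lambda)=o(\rho)$. Fourier inversion gives the claim.
\end{proof}

\subsection{Parse Trees}

A \emph{parse tree} has its root on level $J$ and its leaves on level $0$. Each node $v$ holds a substring $T_v$, and the root holds $T$. A node on level $j\ge1$ has $\nu=\max(0,\lfloor(|T_v|-s_j)/W_j\rfloor)$ \emph{windows}, the $i$-th being positions $(i-1)W_j+1,\dots,iW_j$ of $T_v$. The node is \emph{valid} if it has exactly $\nu$ cuts, the $i$-th just before a position of the $i$-th window, and that position is the first $j$-marker of the window whenever the window has one. The cuts divide $T_v$ among the children. A tree is valid if all its internal nodes are.

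The children of a valid node on level $j$ have fewer than $4W_j$ tokens. So in a valid tree a node on level $j$ has at most $4W_{j+1}$ tokens and at most $4\rho$ children. Each level of its subtree has at most $|T_v|/W_1$ more nodes than the level above, and these increments decrease geometrically upwards. The subtree therefore has $O(c\rho^j)$ nodes.

\begin{lemma}\label{lem:trees}
For all values of the $r_j$ and $s_j$, the number of pairs formed by a token string with the symbol counts of $T$ and a valid parse tree for it is at most $2J\cdot2^{mH_0(X)}$, where $m=|X|$.
\end{lemma}

\begin{proof}
We may assume that $T$ is nonempty. Let $p_a$ be the frequency of $a$ in $X$. Give the token $z^ea$, for $e<2\mu$, probability $p_z^ep_a/(1-p_z^{2\mu})$. Since $p_z\le1-1/\mu$, the denominator exceeds $5/6$, so no probability exceeds $4/5$. Draw $|T|$ tokens independently. Every token string with the counts of $T$ has $|T|$ tokens and probability at least $2^{-mH_0(X)}$. It suffices to show that the expected number of valid trees is at most $2J$.

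For each $j$, divide the positions into intervals of length $\lfloor W_j/2\rfloor$, ignoring a shorter last one. In each interval fix at least $W_j/(3\rho)$ disjoint grams lying inside it. Call the interval \emph{barren} if none of these starts at a $j$-marker, and let $R_j$ be the number of barren intervals. Intervals are barren independently, and by Lemma~\ref{lem:fourier} each is barren with probability at most $(1-\theta_j/2)^{W_j/(3\rho)}\le e^{-\rho/6}$.

Choose a valid tree from the top down. There is a choice to make only in a window without markers. Such a window on level $j$ contains a barren interval, and the windows of a level are disjoint. So there are at most $\mu^{R_1+\dots+R_J}\le\sum_j\mu^{JR_j}$ valid trees. Finally, $\E\,\mu^{JR_j}\le(1+\mu^Je^{-\rho/6})^\mu\le2$, because $(J+1)\lg\mu=O(c^2\lg\lambda)=o(\rho)$.
\end{proof}

\subsection{Encoding}

The \emph{summary} of a token string consists of its symbol counts, its first and last $\rho$ tokens (all of them if it is shorter), and, for each $j$, the first and last $j$-markers whose grams lie inside it. A summary has $O(\rho^2)$ bits. The summary of a concatenation is determined by those of its parts. Hence the summaries of the children of a node determine the last marker before each cut and the first marker after it, and so they determine whether the node is valid.

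We define \emph{records}, \emph{handles} and \emph{weights} by induction on the level. A record on level $0$ is a string of at most $4W_1$ tokens. A record on level $j\ge1$ is a sequence of handles of level $j-1$ whose summaries describe a valid node with at most $4W_{j+1}$ tokens. The \emph{class} of a record consists of its level, its summary $\phi$, and the sum $\Lambda'$ of the weights of its handles, with $\Lambda'=0$ on level $0$.

If a class has $\cN$ records, let $\ell=\max(0,\lfloor\lg\cN\rfloor-\rho)$. The lowest $\ell$ bits of the index of a record in its class are its \emph{body}. The remaining bits, at most $\rho+1$, are its \emph{head}. The handle of the record is $(\phi,\Lambda',\text{head})$, and the weight of this handle is $\Lambda=\Lambda'+\ell$. Handles have $O(\rho^2)$ bits, and records and bodies have at most $\rho^7$ bits. So tables convert between a record and its handle and body.

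A valid tree assigns a record to each node $v$, bottom-up. The weight $\Lambda_v$ is the total length of the bodies in its subtree. Let $V_j(\phi)$ count the pairs formed by a token string with summary $\phi$ and a valid tree for it with root on level $j$, within the length limit of that level. We claim that the handles $\chi$ of level $j$ with summary $\phi$ satisfy
\begin{equation}\label{eq:kraft}
\sum_\chi2^{\Lambda(\chi)}\le(1+2^{-\rho})^{(5\rho)^j}\,V_j(\phi).
\end{equation}
Indeed, a class contributes $\lceil\cN/2^\ell\rceil2^{\ell+\Lambda'}\le(1+2^{-\rho})\cN2^{\Lambda'}$. So the left side is at most $1+2^{-\rho}$ times the sum of $2^{\Lambda'}$ over the records with summary $\phi$. On level $0$ this sum is $V_0(\phi)$. On level $j\ge1$, group the records by the summaries $\phi_0,\dots,\phi_\nu$ of their at most $4\rho$ handles. Each group contributes a product of sums bounded by the induction hypothesis. Since validity depends only on these summaries, $V_j(\phi)=\sum\prod_iV_{j-1}(\phi_i)$ over the same groups, and \eqref{eq:kraft} follows.

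We store $z$, the length of the final run, the symbol counts of $T$ and the weight $\Lambda$ of the root, in $O(\rho\lg(2+m/\rho))$ bits. We also store the index of the root's handle among the $\cH$ handles of level $J$ with these counts and this weight. As $(5\rho)^J\le2^\rho$, inequality \eqref{eq:kraft} and Lemma~\ref{lem:trees} give $\cH2^\Lambda\le2eJ\cdot2^{mH_0(X)}$. So the index and all the bodies take $mH_0(X)+O(\lg J)$ bits. It remains to store the bodies with no further waste.

\subsection{Memory Layout}\label{sec:layout}

Let $k^*=O(c)$ be such that $\rho^{k^*}$ exceeds every weight. For $1\le k\le k^*$, draw $u_k\in[\rho^k,2\rho^k)$ uniformly and put $F_k=F_{\rho^k,u_k}$. Put also $F_0(x)=x$. By \eqref{eq:F}, every weight $x$ satisfies $x=F_0(x)\ge F_1(x)\ge\dots\ge F_{k^*}(x)=0$.

We define a string $Y_v$ of $\Lambda_v$ bits for each node. Its \emph{slice} $k$ consists of positions $F_{k+1}(\Lambda_v)+1,\dots,F_k(\Lambda_v)$, and has fewer than $3\rho^{k+1}$ bits. The string $Y_v$ is formed by slice $k^*-1$ of each child, from left to right, then slice $k^*-2$ of each child, and so on down to slice $0$, followed by the body of $v$. Only the slices of the root are stored, each as one object. This layout has two properties.

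\emph{Locality.} On passing from a node to its parent, a family of disjoint intervals is cut only at slice boundaries, so it gains at most $k^*$ members. An interval of $Y_v$ therefore occupies $O(c^2)$ intervals in the root's slices. They can be computed in $c^{O(1)}$ time from the records of the proper ancestors of $v$.

\emph{Stability.} A bit in slice $k$ of a node $v$ lies in a slice of the root of index at least $k$. Its place there depends only on its offset in the slice of $v$ and on the values $F_{k'}$, for $k'\ge k$, at the weights of $v$, its ancestors and their siblings. To see this, let $u$ be the parent of $v$. The position of the bit in $Y_u$ is determined by these values. It is at most $\sum_{v'}F_k(\Lambda_{v'})$ over the children $v'$ of $u$, which is at most $F_k(\Lambda_u)$ by \eqref{eq:F}. So the bit lies in a slice of $u$ of index at least $k$, and we continue upwards.

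\subsection{Queries and Updates}

A query descends from the root. Given the handle of a node, we locate and read its body, decode its record, and choose a child by the counts in the summaries. At a leaf, a table finishes the query. This takes $c^{O(1)}$ worst-case time.

An inserted token joins the leaf of its predecessor, or the first leaf if it has no predecessor. A deleted token is removed from its leaf. We recompute the summaries along the path and test the validity of its nodes. If some node is invalid, we rebuild the subtree of the highest such node, putting the cut at the center of every window that has no marker. Let $v$ be that node, or the leaf if all nodes are valid. We then re-encode $v$ and its ancestors. Let $y$ be $J+1$ plus the number of nodes in the old and new subtrees of $v$. Tables process $W_1$ tokens at a time, so all this takes $c^{O(1)}y$ time in scratch space.

\paragraph{Writing the result.} Let $\kappa$ be the largest $k$ for which $F_k$ changes at the weight of $v$ or one of its ancestors, or $0$ if there is none. Consider the siblings of these nodes, whose strings do not change. By stability, their slices of index above $\kappa$ stay in place. The root's slices of index above $\kappa$ keep their lengths. The siblings' remaining slices have $O(c\rho^{\kappa+2})$ bits and, by locality, occupy $c^{O(1)}$ intervals. We save them, reallocate slices $0$ to $\kappa$ of the root, and write them to their new places, together with $Y_v$ and the bodies of the proper ancestors of $v$. This takes $c^{O(1)}(y+\rho^{\kappa+2}/\lambda)$ time.

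Each weight changes by at most $y\rho^7$, and the trees and weights do not depend on the $u_k$. So $\Pr[\kappa=k]\le(J+1)y\rho^{7-k}$ for $k\ge1$. Hence $\E[\rho^{\kappa+2}/\lambda]=O(c^2y\rho^9/\lambda)=O(y)$, and the expected time is $c^{O(1)}y$.

\paragraph{Frequency of rebuilding.} Fix a level $j\ge1$ and condition on the random values of the higher levels. This determines the strings of all nodes on level $j$ and the updates they receive, independently of $r_j$ and $s_j$. Say that an update \emph{disturbs} its node on level $j$ if it changes the number of windows, or if one of the following grams, in the old or the new string of the node, starts at a $j$-marker:
\begin{itemize}
\item a gram that overlaps the place of the update;
\item a gram at position $(i-1)W_j+1$ or $iW_j$, for some $i\le4\rho$.
\end{itemize}
There are $O(\rho)$ such grams, so the probability of a disturbance is $1/W_j+O(\rho\theta_j)=O(\rho^3/W_j)$.

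Any other update leaves each window with the same markers, if we identify a marker with the token at which it starts. A cut before a first marker therefore stays before it. A cut in a window without markers moves by at most one position. So a node can become invalid only if, since it was last built, it has been disturbed or has received at least $W_j/3$ updates. We charge its rebuilding to that disturbance or to those updates. The expected amortized number of rebuildings on level $j$ is then $O(\rho^3/W_j)=O(\rho^{-j-2})$ per update, and each has $y=O(c\rho^j)$. Summing over the levels gives expected amortized time $c^{O(1)}$. This proves Lemma~\ref{lem:rand}.

\section{Consequences and Applications}\label{sec:app}

\subsection{The Dependence on the Alphabet}

For $2\le\sigma\le n$, the minimax pointwise redundancy of memoryless sources satisfies
\[
\lg\sum_{S\in[1..\sigma]^n}2^{-nH_0(S)}=\Theta\bigl(\sigma\lg(2+n/\sigma)\bigr)
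\]
\cite{OS04,SW12}. By Kraft's inequality, every prefix-free encoding of these strings exceeds $nH_0(S)$ by this amount on some $S$. So the first redundancy term in Theorems~\ref{thm:det} and~\ref{thm:rand} is optimal up to a constant factor, and the condition $\sigma=o(n)$ for redundancy $o(n)$ cannot be weakened. For $n/\lg^cn\le\sigma\le n$, this term dominates in Theorem~\ref{thm:rand}. In that range both the time and the redundancy of the structure are optimal.

\subsection{Burrows-Wheeler Transform}

The Burrows-Wheeler transform of a text can be built while reading the text from right to left \cite{MN08}. Each step makes one rank query and one insertion, and queries and updates the cumulative symbol counts. We keep those counts in a weighted list of $O(\sigma\lg n)$ bits. Every intermediate string is a permutation of a suffix of the text, so its entropy term is at most that of the whole text. Theorem~\ref{thm:det} gives the following.

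\begin{theorem}
For $\sigma=o(n/\lg n)$, the Burrows-Wheeler transform of a text $S[1,n]$ can be built deterministically in $O(n\lg n/\lg\lg n)$ time and $nH_0(S)+o(n)$ bits of working space, including the compressed output.
\end{theorem}

\section{Conclusions and Further Challenges}\label{sec:concl}

Dynamic sequences can be maintained in optimal worst-case time with $o(n)$ bits of redundancy, for every alphabet size at which such redundancy is possible. With randomized updates, the part of the redundancy that is not forced by the alphabet can be made smaller than $n$ by any polylogarithmic factor.

We have not obtained the space of Theorem~\ref{thm:rand} together with the deterministic worst-case updates of Theorem~\ref{thm:det}, and we consider this the main remaining question. The method of Section~\ref{sec:rand} does not suffice, since an adversary who knows the random values can create and destroy a marker over and over. We also do not know whether the bound of Theorem~\ref{thm:small} extends to $\sigma=n^{\Theta(1)}$, or whether $nH_k(S)+o(n)$ bits can be reached in optimal time on large alphabets for $k\ge1$.

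\begin{thebibliography}{99}\small

\bibitem{BCG16} P.~Bille, P.~H. Cording, I.~L. G{\o}rtz, F.~R. Skjoldjensen, H.~W. Vildh{\o}j, and S.~Vind. Dynamic relative compression, dynamic partial sums, and substring concatenation. In \emph{Proc. ISAAC}, 2016. arXiv:1504.07851.

\bibitem{BHKLZ26} G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li, and R.~Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. arXiv:2608.06066, 2026.

\bibitem{BCDMS99} A.~Brodnik, S.~Carlsson, E.~D. Demaine, J.~I. Munro, and R.~Sedgewick. Resizable arrays in optimal time and space. In \emph{Proc. WADS}, 1999.

\bibitem{DS87} P.~F. Dietz and D.~D. Sleator. Two algorithms for maintaining order in a list. In \emph{Proc. STOC}, 1987.

\bibitem{FMMN07} P.~Ferragina, G.~Manzini, V.~M\"akinen, and G.~Navarro. Compressed representations of sequences and full-text indexes. \emph{ACM Trans. Algorithms}, 3(2), 2007.

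\bibitem{FS89} M.~Fredman and M.~Saks. The cell probe complexity of dynamic data structures. In \emph{Proc. STOC}, 1989.

\bibitem{GMR06} A.~Golynski, J.~I. Munro, and S.~S. Rao. Rank/select operations on large alphabets: a tool for text indexing. In \emph{Proc. SODA}, 2006.

\bibitem{GRR08} A.~Golynski, R.~Raman, and S.~S. Rao. On the redundancy of succinct data structures. In \emph{Proc. SWAT}, 2008.

\bibitem{GGV03} R.~Grossi, A.~Gupta, and J.~S. Vitter. High-order entropy-compressed text indexes. In \emph{Proc. SODA}, 2003.

\bibitem{HM10} M.~He and J.~I. Munro. Succinct representations of dynamic strings. In \emph{Proc. SPIRE}, 2010.

\bibitem{HC93} G.~E. Hinton and D.~van Camp. Keeping the neural networks simple by minimizing the description length of the weights. In \emph{Proc. COLT}, 1993.

\bibitem{KR87} R.~M. Karp and M.~O. Rabin. Efficient randomized pattern-matching algorithms. \emph{IBM J. Res. Dev.}, 31(2), 1987.

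\bibitem{KLZ25} W.~Kuszmaul, J.~Liang, and R.~Zhou. Succinct dynamic rank/select: bypassing the tree-structure bottleneck. arXiv:2510.19175, 2025.

\bibitem{LO88} C.~Levcopoulos and M.~H. Overmars. A balanced search tree with $O(1)$ worst-case update time. \emph{Acta Informatica}, 26, 1988.

\bibitem{LLYZ23} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Dynamic ``succincter''. In \emph{Proc. FOCS}, 2023. arXiv:2309.12950.

\bibitem{MN08} V.~M\"akinen and G.~Navarro. Dynamic entropy-compressed sequences and full-text indexes. \emph{ACM Trans. Algorithms}, 4(3), 2008.

\bibitem{Mun86} J.~I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2n)$ time. \emph{J. Comput. Syst. Sci.}, 33(1), 1986.

\bibitem{MN15} J.~I. Munro and Y.~Nekrich. Compressed data structures for dynamic sequences. In \emph{Proc. ESA}, 2015. arXiv:1507.06866.

\bibitem{MCM01} A.~Muthitacharoen, B.~Chen, and D.~Mazi\`eres. A low-bandwidth network file system. In \emph{Proc. SOSP}, 2001.

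\bibitem{NN13} G.~Navarro and Y.~Nekrich. Optimal dynamic sequence representations. In \emph{Proc. SODA}, 2013.

\bibitem{NN14} G.~Navarro and Y.~Nekrich. Optimal dynamic sequence representations. \emph{SIAM J. Comput.}, 43(5):1781--1806, 2014. arXiv:1206.6982.

\bibitem{NS14} G.~Navarro and K.~Sadakane. Fully functional static and dynamic succinct trees. \emph{ACM Trans. Algorithms}, 10(3), 2014.

\bibitem{OS04} A.~Orlitsky and N.~P. Santhanam. Speaking of infinity. \emph{IEEE Trans. Inf. Theory}, 50(10), 2004.

\bibitem{Pat08} M.~P\u{a}tra\c{s}cu. Succincter. In \emph{Proc. FOCS}, 2008.

\bibitem{SWA03} S.~Schleimer, D.~S. Wilkerson, and A.~Aiken. Winnowing: local algorithms for document fingerprinting. In \emph{Proc. SIGMOD}, 2003.

\bibitem{SW12} W.~Szpankowski and M.~J. Weinberger. Minimax pointwise redundancy for memoryless models over large alphabets. \emph{IEEE Trans. Inf. Theory}, 58(7), 2012.

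\end{thebibliography}

\end{document}
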